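\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,enumerate,amsthm}

\title{Contractive projections on real Orlicz and variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\epsilon=\varepsilon
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We extend And\^o's description of the contractive projections on $L_p$ to real
Musielak--Orlicz function spaces whose generating function $\Phi$ is $C^1$, and
$C^2$ away from zero. The measure may be nonatomic, and the projections are not
assumed to be positive or to fix a given function. If $\Phi$ is quadratic near zero
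only where it is globally quadratic, then every contractive projection of rank at
least four is the direct sum of a weighted conditional expectation and an orthogonal
projection on the quadratic part. The number four is sharp. It can be lowered to two
if, outside the quadratic part, $\Phi''$ is positive and tends to $0$ or $\infty$ at
zero. We also determine which operators of this form are contractive. In particular,
we find all contractive projections on the real spaces $L^{p(\cdot)}$ with a bounded
exponent $p(\cdot)>1$.
\end{abstract}

\begin{small}
\noindent\textbf{M.S.C. (2020)}. Primary 46E30, 46B04; Secondary 47B38.
\end{small}

\section{Introduction}\label{sec:1}

Contractive projections are the Banach space counterpart of orthogonal projections.
By a theorem of Kakutani \cite{Ka}, a non-Hilbert space of dimension at least three
has closed subspaces that admit no such projection, and one would like to know which
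subspaces do. For $L_p$ with $1<p<\infty$ and $p\neq2$ the answer is classical: the
contractive projections are the weighted conditional expectations. This is And\^o's
theorem \cite{An}, which followed work of Douglas \cite{Do} on $L_1$ and was extended
to general measures in \cite{BL,Tz}.

For other real function spaces the problem has long been open. The survey
\cite{Ran2} records that $L_p$ is the only nonatomic K\"othe space for which a full
characterization is known. Most results put extra conditions on the projection.
Positive projections were studied by Dodds, Huijsmans and de Pagter \cite{DHP} and,
in variable Lebesgue (or Nakano) spaces, by Poitevin and Raynaud \cite{PR}. Ranges of
finite codimension are treated in \cite{KR,Ran1}. Bru, Heinich and Lootgieter
\cite{BHL} obtained results for Orlicz spaces under second order smoothness of the
norm and further restrictions.

More is known for sequence spaces. Jamison, Kami\'nska and Lewicki \cite{JKL}
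described the ranges of finite codimension in smooth Musielak--Orlicz sequence
spaces. Randrianantoanina \cite{Ran3} compared the second derivatives of
$\|a+th\|$ and $\|a+tPh\|$, with $a$ in the range of $P$, to identify the contractive
projections on a class of Orlicz sequence spaces. Lemmens, Randrianantoanina and van
Gaans \cite{LRG} carried this method over to $\ell_p(X)$. The method uses elements of
the range that vanish at a prescribed coordinate. For a nonatomic measure it is not
clear in advance that any nonzero element of the range vanishes on a set of positive
measure.

In this paper we treat real Musielak--Orlicz spaces over atomic and nonatomic measures
alike, assuming that the generating function is $C^1$, and $C^2$ away from zero. The
norm itself need not be twice differentiable. Our main result,
Theorem~\ref{thm:main}, characterizes the contractive projections of rank at least
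four, provided the generating function is quadratic near zero only where it is
globally quadratic. Under a stronger condition at zero it also covers ranks two and
three. Rank one is trivial in any smooth space. We thus obtain a complete solution
for $L^{p(\cdot)}$ with a bounded exponent $p(\cdot)>1$, and for Orlicz spaces such as
those generated by $|t|^p\log(1+|t|)$ with $p>1$. An example shows that without the
stronger condition the theorem fails in rank three.

The proof starts from the comparison of second derivatives in \cite{LRG,Ran3}, but
uses it at functions $a$ without zeros. It shows that $P$ is symmetric with respect
to the weight $\Phi''(a)$, up to an error of rank two. Two such weights together
force $P$ to have an integral kernel away from a generalized diagonal. The kernel
satisfies a functional equation in three points, and this equation makes it vanish.

\section{Preliminaries}\label{sec:2}

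We first fix the notation and record some facts about the first derivative of the
norm. Scalars are real throughout, and ranks may be infinite.

Let $\Omega$ be a Borel subset of a Polish space and let $\mu$ be a $\sigma$-finite
Borel measure on $\Omega$. Let $\Phi\colon\Omega\times\RR\to[0,\infty)$ be Borel in the
first variable. Our \emph{standing assumption} is that each $\Phi(\omega,\cdot)$ is
even and convex, vanishes exactly at $0$, and is $C^1$ on $\RR$ and $C^2$ on
$\RR\setminus\{0\}$. Primes refer to the second variable. We write $\Phi(f)$ for the
function $\omega\mapsto\Phi(\omega,f(\omega))$, and likewise for $\Phi'$ and $\Phi''$.
Put
\begin{gather*}
\rho(f)=\int\Phi(f)\,d\mu,\qquad
X=\{f\colon \rho(tf)<\infty\mbox{ for all }t>0\},\\
\|f\|=\inf\{r>0\colon\rho(f/r)\leq1\}.
\end{gather*}
Under the $\Delta_2$ condition $X$ is the whole Musielak--Orlicz space $L^\Phi(\mu)$.
The following facts are standard (see \cite{LT,Mu}). The space $X$ is an order
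continuous Banach function space, so every element of $X^*$ is integration against a
function. A norm convergent sequence has an almost everywhere convergent subsequence.
Finally, $\|f\|=1$ if and only if $\rho(f)=1$.

By convexity $|g\,\Phi'(f)|\leq\Phi(|f|+|g|)$, and this bound justifies differentiating
$\rho$ once under the integral sign. For a unit vector $a\in X$ we put
\[
\kappa_a=\int a\,\Phi'(a)\,d\mu>0,\qquad
\lambda_a(f)=\frac1{\kappa_a}\int f\,\Phi'(a)\,d\mu .
\]

\begin{lemma}\label{lem:modular}
If $a,h\in X$ and $\|a\|=1$, then
\[
\rho(a+th)-1=(\kappa_a+o(1))(\|a+th\|-1)\mbox{\quad as }t\to0.
\]
In particular, the norm is G\^ateaux differentiable at $a$, and $\lambda_a$ is the
unique norming functional of $a$.
\end{lemma}

\begin{proof}
Let $x=a+th$ and $r=\|x\|$. The mean value theorem gives
\[
\rho(x)-1=\rho(x)-\rho(x/r)=(1-1/r)\int x\,\Phi'(sx)\,d\mu
\]
for some $s$ between $1/r$ and $1$. The integral tends to $\kappa_a$ by dominated
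convergence. The last assertion follows because
$\rho(a+th)=1+t\kappa_a\lambda_a(h)+o(t)$.
\end{proof}

\begin{lemma}\label{lem:first}
A linear projection $P$ on $X$ with range $Y$ is contractive if and only if
$\lambda_a\circ P=\lambda_a$ for all unit vectors $a\in Y$. In that case $\ker P$ is
the intersection of the kernels of these functionals. Hence $P$ is determined by $Y$,
and $P$ annihilates every function that is disjoint from $Y$.
\end{lemma}

\begin{proof}
If $P$ is contractive, then $\lambda_a\circ P$ norms $a$, so it equals $\lambda_a$.
Now assume these identities. If $Pf\neq0$ and $a=Pf/\|Pf\|$, then
$\|Pf\|=\lambda_a(Pf)=\lambda_a(f)$. This gives both $\|Pf\|\leq\|f\|$ and the
description of the kernel.
\end{proof}

\begin{definition}\label{def:wce}
Let $u\in X$, let $S=\{u\neq0\}$, and let $\Sigma$ be a $\sigma$-algebra of Borel
subsets of $S$. Let $\nu$ be the finite measure $u\,\Phi'(u)\,d\mu$. For $f\in X$ we
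have $f/u\in L_1(\nu)$, and we define the \emph{weighted conditional expectation} by
\[
T_{u,\Sigma}f=u\,\EE_\nu(f/u\mid\Sigma)\mbox{ on }S,\qquad
T_{u,\Sigma}f=0\mbox{ off }S.
\]
\end{definition}

We allow $u=0$, and $\Sigma$-measurability is always understood modulo null sets. By
Lemma~\ref{lem:first}, the contractive projections of rank one are the maps
$f\mapsto\lambda_u(f)u$ with $\|u\|=1$. They correspond to trivial $\Sigma$.

Let $\Omega_2$ be the Borel set of those $\omega$ for which $\Phi(\omega,t)$ is a
multiple of $t^2$, and put $\Omega_0=\Omega\setminus\Omega_2$. The band
$X_2=1_{\Omega_2}X$ is a weighted $L_2$ space. An operator on $X_2$ is extended to $X$
by letting it vanish on $1_{\Omega_0}X$. We shall use two conditions on the remaining
part of $\Omega$.
\begin{enumerate}[(A)]
\item For each $\omega\in\Omega_0$, there is no $\epsilon>0$ such that
$\Phi''(\omega,\cdot)$ is constant on $(0,\epsilon)$.
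\item For each $\omega\in\Omega_0$, the function $\Phi''(\omega,\cdot)$ is positive on
$(0,\infty)$ and tends to $0$ or to $\infty$ at zero.
\end{enumerate}
The limit in (B) may depend on $\omega$. Clearly (B) implies (A).

\section{Second derivatives and integral kernels}\label{sec:3}

In this section $P$ is a nonzero contractive projection on $X$ with range $Y$. We
show that $P$ is an integral operator on a large part of $\Omega\times\Omega$. Some
reductions are needed first.

As $\mu$ is $\sigma$-finite, there are unit vectors $y_n\in Y$ such that the union of
their supports contains the support of each $y\in Y$, up to a null set. Choose
$c_n\in[0,2^{-n}]$ independently and uniformly at random. By Fubini's theorem,
$u=\sum_n c_ny_n\in Y$ is almost surely nonzero almost everywhere on this union. Fix
such a $u$. Since $P$ annihilates the functions that are disjoint from $u$, we may
replace $\Omega$ by $\{u\neq0\}$. We do so until the proof of
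Theorem~\ref{thm:structure}.

Let $V$ be a finite dimensional subspace of $Y$ containing $u$. Fix Borel
representatives for a basis of $V$ that includes $u$. Each $\omega$ then defines a
nonzero functional $\xi_\omega\in V^*$ by $\xi_\omega(a)=a(\omega)$. By Fubini's
theorem, almost every $a\in V$ is nonzero almost everywhere. After discarding a null
set, we can therefore choose a countable dense subset $R$ of the unit sphere of $V$
whose elements vanish nowhere. For $a\in R$ put $m_a=\Phi''(a)\geq0$.

Lusin's theorem provides compact sets $C_1\subset C_2\subset\cdots$ of finite measure
that cover almost all of $\Omega$, and on each of which the countably many finite
functions
\[
\Phi(\cdot,k),\quad \frac1{\Phi(\cdot,1)},\quad \frac1a,\quad m_a,\quad
\max_{1/2\leq s\leq2}\Phi''(sa)\qquad(k\in\NN,\ a\in R)
\]
are continuous, and hence bounded. We may assume that $\Omega=\bigcup_nC_n$. Let $\cD$
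be the space of bounded Borel functions that are supported in some $C_n$. Then
$\cD\subset X$ and $m_a\cD\subset\cD$. Since $|t|\leq1+\Phi(\omega,t)/\Phi(\omega,1)$,
restriction is a bounded map from $X$ to $L_1(C_n)$. We can thus define, for
$f,g\in\cD$ and $a\in R$,
\[
B(f,g)=\int f\,Pg\,d\mu,\qquad \Theta_a(f,g)=B(m_af,g)-B(m_ag,f).
\]
We call $K$ a \emph{kernel} of a bilinear form on a Borel rectangle $A\times A'$ if the
form equals $\iint K(\omega,\omega')f(\omega)g(\omega')\,d\mu\,d\mu$ for all
$f,g\in\cD$ supported in $A$ and $A'$, respectively. A kernel is unique almost
everywhere.

\begin{lemma}\label{lem:symmetry}
If $a\in R$ and $f,g\in\cD\cap\ker\lambda_a$, then $\Theta_a(f,g)=0$.
\end{lemma}

\begin{proof}
Write $Q(h)=\int m_ah^2\,d\mu$ and let $H$ be the space of those $h\in\ker\lambda_a$
with $Q(h)<\infty$. We claim that
\begin{equation}\label{eq:Q}
Q(Ph)\leq Q(h)\mbox{\quad for all }h\in H.
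\end{equation}
First let $h\in\cD\cap H$. By the choice of the sets $C_n$, we may differentiate twice
under the integral sign, so $\rho(a+th)=1+\frac12t^2Q(h)+o(t^2)$. As $Pa=a$, we have
$\|a+tPh\|\leq\|a+th\|$. Applying Lemma~\ref{lem:modular} to $h$ and then to $Ph$ gives
\[
\rho(a+tPh)-1\leq\tfrac12t^2Q(h)+o(t^2).
\]
Since $\lambda_a(Ph)=\lambda_a(h)=0$, the left hand side equals
\[
\int\big(\Phi(a+tPh)-\Phi(a)-t\,\Phi'(a)Ph\big)\,d\mu .
\]
The integrand is nonnegative. Because $a$ has no zeros, the integrand divided by $t^2$
converges pointwise to $\frac12m_a(Ph)^2$. Fatou's lemma now yields (\ref{eq:Q}).

For general $h\in H$, let $h_k=h\,1_{C_k\cap\{|h|\leq k\}}$ and fix $e\in\cD$ with
$\lambda_a(e)=1$. The functions $h_k-\lambda_a(h_k)e$ lie in $\cD\cap H$ and converge
to $h$, both in $X$ and in the seminorm $Q^{1/2}$. A subsequence of their images under
$P$ converges almost everywhere to $Ph$, and (\ref{eq:Q}) follows from Fatou's lemma
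again.

In particular $PH\subset H$. For $f,g\in H$ and $s\in\RR$, inequality (\ref{eq:Q}) gives
$Q(Pg)\leq Q(Pg+s(f-Pf))$. Hence $\int m_af\,Pg\,d\mu=\int m_aPf\,Pg\,d\mu$, and the
right hand side is symmetric in $f$ and $g$.
\end{proof}

So the form $\Theta_a$ has rank at most two. We use this through a pointwise identity.

\begin{lemma}\label{lem:three}
For each $a\in R$ the form $\Theta_a$ has a kernel $\theta_a$ on $\Omega\times\Omega$
such that
\begin{equation}\label{eq:three}
\varphi_1\,\theta_a(\omega_2,\omega_3)+\varphi_2\,\theta_a(\omega_3,\omega_1)
+\varphi_3\,\theta_a(\omega_1,\omega_2)=0
\end{equation}
for all $\omega_1,\omega_2,\omega_3\in\Omega$, where
$\varphi_i=\Phi'(\omega_i,a(\omega_i))$.
\end{lemma}

\begin{proof}
Take $e\in\cD$ with $\lambda_a(e)=1$. The form $\Theta_a$ is skew-symmetric, so
Lemma~\ref{lem:symmetry}, applied to $f-\lambda_a(f)e$ and $g-\lambda_a(g)e$, gives
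\[
\Theta_a(f,g)=\lambda_a(f)\Theta_a(e,g)-\lambda_a(g)\Theta_a(e,f).
\]
The functional $g\mapsto\int m_ae\,Pg\,d\mu$ belongs to $X^*$. Hence
$\Theta_a(e,g)=\kappa_a\int\zeta g\,d\mu$ for a real-valued Borel function $\zeta$ that
is integrable on each $C_n$. The kernel
$\theta_a=\Phi'(a)\otimes\zeta-\zeta\otimes\Phi'(a)$ satisfies (\ref{eq:three}).
\end{proof}

To obtain a kernel for $B$ itself we compare two weights. Define the symmetric set
\[
U=\{(\omega,\omega')\colon m_a(\omega)m_b(\omega')\neq m_b(\omega)m_a(\omega')
\mbox{ for some }a,b\in R\}.
\]

\begin{proposition}\label{prop:kernel}
There is a Borel function $K\colon U\to\RR$ with the following properties.
\begin{enumerate}[(i)]
\item For almost every $(\omega,\omega')\in U$ and all $a\in R$,
\begin{equation}\label{eq:theta}
\theta_a(\omega,\omega')=m_a(\omega)K(\omega,\omega')-m_a(\omega')K(\omega',\omega).
\end{equation}
\item Let $E$ be a Borel set with $E\times E^c\subset U$. If $K=0$ almost everywhere on
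$E\times E^c$ and on $E^c\times E$, then $P$ commutes with multiplication by $1_E$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that every point of $U\cap(C_n\times C_n)$ lies in a relatively open
rectangle of $C_n\times C_n$ that is contained in $U$ and on which $B$ has an
integrable kernel. This amounts to solving a Sylvester equation by the usual Neumann
series. Choose $a,b\in R$ such that $D=m_a\otimes m_b-m_b\otimes m_a$ has a value
$d\neq0$ at the point. Extend $B$ linearly to finite sums of functions $f\otimes g$.
Then
\[
B(D\cdot f\otimes g)=B(m_af,m_bg)-B(m_bf,m_ag)=\Theta_a(f,m_bg)-\Theta_b(f,m_ag).
\]
Thus $B(DF)=\iint GF\,d\mu\,d\mu$ for all such finite sums $F$, where
$G=\theta_a\cdot(1\otimes m_b)-\theta_b\cdot(1\otimes m_a)$ is integrable on
$C_n\times C_n$.

By the continuity of $m_a$ and $m_b$ on $C_n$, the point lies in a relatively open
rectangle $A\times A'$ on which $N=1-D/d$ is a finite sum $\sum_i\alpha_i\otimes\beta_i$
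with $\sum_i\|\alpha_i\|_\infty\|\beta_i\|_\infty\leq\frac12$. Let $f$ and $g$ be
bounded and supported in $A$ and $A'$. Taking
$F=d^{-1}\sum_{j<k}N^j\cdot f\otimes g$, we get
\[
B(f,g)-B(N^k\cdot f\otimes g)=\iint\frac GD\,(1-N^k)\,f\otimes g\,d\mu\,d\mu .
\]
On functions supported in $C_n$ the form $B$ is bounded for the supremum norms, so the
second term on the left is $O(2^{-k})$. Letting $k\to\infty$ shows that $G/D$ is a
kernel of $B$ on $A\times A'$.

Countably many of these rectangles cover $U$, and their kernels agree almost
everywhere on overlaps. Together they define $K$. The set $U$ is also covered by
countably many rectangles $A\times A'$ such that $K$ is a kernel of $B$ on both
$A\times A'$ and $A'\times A$. On such a rectangle both sides of (\ref{eq:theta}) are
kernels of $\Theta_a$. As $R$ is countable, (i) follows.

For (ii), let $L\subset E\cap C_n$ and $L'\subset C_n\setminus E$ be compact. By the
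Lebesgue number lemma, $L$ and $L'$ have finite Borel partitions such that each product
of two cells lies in one of the open rectangles found above. Hence $B(f,g)=0$ for
bounded $f$ and $g$ supported in $L$ and $L'$. Inner regularity and order continuity
give $1_EP1_{E^c}=0$. In the same way $1_{E^c}P1_E=0$.
\end{proof}

\section{Contractive projections on $X$}\label{sec:4}

We keep the setting of Section~\ref{sec:3}. Our aim is to prove that
\begin{equation}\label{eq:goal}
\mbox{$P$ commutes with $1_E$ for every set } E=\Omega_0\cap\{y/u>c\},
\end{equation}
where $y\in Y$ and $-\infty\leq c<\infty$. If the rank is at least four, then the values
of a unit vector of $Y$ at three suitable points can be varied freely near zero, and
condition (A) suffices. In lower rank we use condition (B) instead.

\subsection{The case of rank at least four}

\begin{proposition}\label{prop:high}
If \emph{(A)} holds and $\dim Y\geq4$, then \emph{(\ref{eq:goal})} holds.
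\end{proposition}

\begin{proof}
Given $y\in Y$, choose $V$ of dimension at least four containing $u$ and $y$. Any three
points of $\Omega$ are common zeros of some nonzero element of $V$. So for each $a\in V$
with $\|a\|\leq1$ there is a unit vector of $V$ with the same values at these points.
Since $R$ is dense, we obtain the following extension principle. Suppose that an
identity involves only the values of $a$ at three given points, and is continuous in
these values as long as they are nonzero. If it holds for all $a\in R$, then it holds
for all $a$ in the unit ball of $V$ that do not vanish at these points.

Call a pair $(\omega_1,\omega_2)$ \emph{separated} if exactly one of the two points lies
in $\Omega_0$, or if both do and $\xi_{\omega_1},\xi_{\omega_2}$ are linearly
independent. We claim that for a separated pair the relation
\begin{equation}\label{eq:relation}
\alpha\,\Phi''(\omega_1,a(\omega_1))=\beta\,\Phi''(\omega_2,a(\omega_2))
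\end{equation}
can hold for all small $a\in V$ with $a(\omega_1)a(\omega_2)\neq0$ only if
$\alpha=\beta=0$. Indeed, if both points lie in $\Omega_0$, then the two values of $a$
vary independently. Both sides are then constant, and (A) applies. If, say,
$\omega_2\in\Omega_2$, then $\Phi''(\omega_2,\cdot)$ is a positive constant. So (A) gives
$\alpha=0$, and then $\beta=0$.

For a pair outside $U$ the vectors $(m_a(\omega_1),m_a(\omega_2))$, $a\in R$, lie on a
line through the origin. By the extension principle and the claim, such a pair is not
separated. Thus $U$ contains all separated pairs.

For almost every $(\omega,\omega')$ in $W=U\cup(\Omega_2\times\Omega_2)$ we can write
\begin{equation}\label{eq:even}
\theta_a(\omega,\omega')=\Lambda_{\omega\omega'}(a(\omega),a(\omega'))
\mbox{\quad for all }a\in R,
\end{equation}
where $\Lambda_{\omega\omega'}$ is continuous on $(\RR\setminus\{0\})^2$ and even in each
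variable. On $U$ this is (\ref{eq:theta}), with
\[
\Lambda_{\omega\omega'}(s,t)=\Phi''(\omega,s)K(\omega,\omega')-\Phi''(\omega',t)K(\omega',\omega).
\]
On $\Omega_2$ the weight $m_a$ does not depend on $a$. Hence neither does the
restriction of $\Theta_a$ to functions supported there, and on
$\Omega_2\times\Omega_2$ we can take $\Lambda_{\omega\omega'}$ constant.

Let $(\omega_1,\omega_2)$ be separated. The set of $\omega_3$ for which $\xi_{\omega_3}$
is not in the span of $\xi_{\omega_1}$ and $\xi_{\omega_2}$ has positive measure,
because it contains the support of any element of $V$ vanishing at $\omega_1$ and
$\omega_2$. For such $\omega_3$ the pairs $(\omega_2,\omega_3)$ and $(\omega_3,\omega_1)$
lie in $W$. By Fubini's theorem, for almost every separated pair we can choose
$\omega_3$ in this set so that (\ref{eq:even}) holds for all three pairs in
(\ref{eq:three}). Writing $t_i=a(\omega_i)$, we obtain
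\[
\Phi'(\omega_1,t_1)\Lambda_{\omega_2\omega_3}(t_2,t_3)
+\Phi'(\omega_2,t_2)\Lambda_{\omega_3\omega_1}(t_3,t_1)
+\Phi'(\omega_3,t_3)\Lambda_{\omega_1\omega_2}(t_1,t_2)=0
\]
for all $a$ in the unit ball of $V$ with $t_1t_2t_3\neq0$.

If $a$ and $\tau>0$ are small, then we can replace $t_3$ by $\tau$ or by $-\tau$ without
changing $t_1$ and $t_2$ and without leaving the unit ball. The first two terms are even
in $t_3$, while $\Phi'(\omega_3,\cdot)$ is odd and nonzero at $\tau$. It follows that
$\Lambda_{\omega_1\omega_2}(t_1,t_2)=0$. This is a relation of the form
(\ref{eq:relation}), so $K(\omega_1,\omega_2)=K(\omega_2,\omega_1)=0$.

Finally, if $E=\Omega_0\cap\{y/u>c\}$, then every pair in $E\times E^c$ is separated, and
Proposition~\ref{prop:kernel}(ii) applies.
\end{proof}

\subsection{The case of low rank}

\begin{proposition}\label{prop:low}
If \emph{(B)} holds and $2\leq\dim Y<\infty$, then \emph{(\ref{eq:goal})} holds.
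\end{proposition}

\begin{proof}
Take $V=Y$. There is a Borel map $\omega\mapsto\eta_\omega\in Y$ such that
$Pf=\int f(\omega)\eta_\omega\,d\mu(\omega)$. Thus
$K(\omega,\omega')=\eta_{\omega'}(\omega)$ is a kernel of $B$ on all of
$\Omega\times\Omega$, and (\ref{eq:theta}) holds almost everywhere on
$\Omega\times\Omega$. By Lemma~\ref{lem:first}, for almost every $\omega$ we have
\begin{equation}\label{eq:eta}
\int\eta_\omega\,\Phi'(a)\,d\mu=\Phi'(\omega,a(\omega))
\end{equation}
for all $a\in R$, and then by continuity for all unit vectors $a\in Y$. In particular
$\eta_\omega\neq0$.

Fix $\omega_1\in\Omega_0$ outside a suitable null set. For almost every
$(\omega_2,\omega_3)$ and all $b\in R$, identity (\ref{eq:three}) reads
\begin{equation}\label{eq:low}
m_1(\varphi_3K_{12}-\varphi_2K_{13})+\varphi_1(m_2K_{23}-m_3K_{32})
+(\varphi_2m_3K_{31}-\varphi_3m_2K_{21})=0,
\end{equation}
where $K_{ij}=K(\omega_i,\omega_j)$, $m_i=m_b(\omega_i)$ and
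$\varphi_i=\Phi'(\omega_i,b(\omega_i))$.

Let $E$ be the set of those $\omega$ for which $\xi_\omega$ is a multiple of
$\xi_{\omega_1}$. We call $E$ the \emph{class} of $\omega_1$. As $\dim Y\geq2$, Fubini's
theorem gives a unit vector $a\in\ker\xi_{\omega_1}$ that is nonzero almost everywhere
on $E^c$. It vanishes on $E$, so $\mu(E^c)>0$. We let $b\to a$ in (\ref{eq:low}), for
almost every $(\omega_2,\omega_3)\in E^c\times E^c$. The second term tends to zero and
the third has a finite limit.

The first term tends to zero as well. This is clear if $m_1\to0$. Otherwise
$m_1\to\infty$ by (B), and then the factor multiplying $m_1$ must tend to zero. This
means that $K(\omega_1,\cdot)=\alpha\,\Phi'(a)$ almost everywhere on $E^c$, for some
constant $\alpha$. But
\[
0=a(\omega_1)=(Pa)(\omega_1)=\int K(\omega_1,\cdot)\,a\,d\mu=\alpha\kappa_a .
\]
So $\alpha=0$, and the first term vanishes for all $b$.

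Hence the limit of the third term is zero. In other words,
$\Phi''(a)\,\eta_{\omega_1}=\beta\,\Phi'(a)$ almost everywhere on $E^c$, for some
constant $\beta$. Now (\ref{eq:eta}) gives
\[
0=\int\eta_{\omega_1}\Phi'(a)\,d\mu=\int_{E^c}\beta\,\frac{\Phi'(a)^2}{\Phi''(a)}\,d\mu ,
\]
so $\beta=0$. Thus $\eta_{\omega_1}$ is a nonzero element of $Y$ supported in $E$. Since
$1_EY$ has dimension at most one, we get $1_EY=\RR\eta_{\omega_1}\subset Y$. The
isometry that changes signs on $E$ therefore preserves $Y$. By the uniqueness in
Lemma~\ref{lem:first} it commutes with $P$, and so does $1_E$.

Distinct classes are disjoint and $\dim Y<\infty$. So almost all of $\Omega_0$ is covered
by finitely many classes of this kind, each of which meets $\Omega_0$ in a set of
positive measure. Every ratio $y/u$ is constant on each class. It remains to show that
such a class $E$ satisfies $\mu(E\cap\Omega_2)=0$.

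For small $t>0$ choose $s$ such that $a_t=tu1_E+su1_{E^c}\in Y$ is a unit vector. Each
$\lambda_{a_t}$ vanishes on $\ker P\cap1_EX$, which is a hyperplane of $1_EX$. So the
functions $1_E\Phi'(tu)$ are proportional to one another. If $\mu(E\cap\Omega_2)>0$,
then the factor of proportionality is linear in $t$. Using rational $t$ and continuity,
we see that $\Phi'(\omega,\cdot)$ is then linear near zero for almost every
$\omega\in E\cap\Omega_0$. This contradicts (B).
\end{proof}

The two propositions give the form of the projection. We now return to the original
space $\Omega$.

\begin{theorem}\label{thm:structure}
Let $P$ be a contractive projection on $X$. Suppose that \emph{(A)} holds and $P$ has
rank at least four, or that \emph{(B)} holds and $P$ has rank at least two. Then
$P=P_2+T_{v,\Sigma}$, where $P_2$ is an orthogonal projection on $X_2$ and $v\in X$
vanishes on $\Omega_2$.
\end{theorem}

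\begin{proof}
Let $u$ be as in Section~\ref{sec:3} and put $S=\Omega_0\cap\{u\neq0\}$. Let $\Sigma$ be
the $\sigma$-algebra on $S$ generated by the functions $y/u$ with $y\in Y$. By order
continuity, the Borel sets whose indicators commute with $P$ form a $\sigma$-algebra.
By Propositions~\ref{prop:high} and~\ref{prop:low} it contains $\Sigma$. It also contains
all Borel subsets of $\{u=0\}$, and hence $\Omega_0$ and $\Omega_2$. The restriction of
$P$ to the Hilbert space $X_2$ is a contractive projection, so it is orthogonal.

If $\mu(S)=0$, we take $v=0$. Otherwise let $v=1_Su/\|1_Su\|\in Y$ and
$d\nu=v\,\Phi'(v)\,d\mu$. For $f\in X$ the function $(Pf)/v$ is $\Sigma$-measurable on
$S$. For $E\in\Sigma$, Lemma~\ref{lem:first} gives
\[
\int_E\frac{Pf}v\,d\nu=\kappa_v\lambda_v(P(1_Ef))=\kappa_v\lambda_v(1_Ef)
=\int_E\frac fv\,d\nu .
\]
Hence $1_SPf=T_{v,\Sigma}f$.
\end{proof}

\section{Conclusions}\label{sec:5}

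Unlike in $L_p$, a weighted conditional expectation need not be contractive. Deciding
when it is completes the characterization.

\begin{theorem}\label{thm:main}
Let $P$ be a linear operator on $X$. Suppose that \emph{(A)} holds and $P$ has rank at
least four, or that \emph{(B)} holds and $P$ has rank at least two. Then $P$ is a
contractive projection if and only if $P=P_2+T_{u,\Sigma}$, where $P_2$ is an orthogonal
projection on $X_2$, the function $u\in X$ vanishes on $\Omega_2$, and
\begin{equation}\label{eq:N}
1_E\,\frac{\Phi'(tu)}{\Phi'(u)}\mbox{ is $\Sigma$-measurable whenever }
E\in\Sigma,\ t>0\mbox{ and }\|tu1_E\|<1.
\end{equation}
Moreover, all such data define a contractive projection on $X$, whatever its rank.
\end{theorem}

\begin{proof}
Let $P$ be a contractive projection with range $Y$. By Theorem~\ref{thm:structure} it has
the stated form. Let $S$ and $\nu$ be as in Definition~\ref{def:wce}, and let $E$ and $t$
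be as in (\ref{eq:N}). Suppose first that some nonzero $y\in Y$ vanishes on $E$. Choose
$s$ such that $a=tu1_E+sy\in Y$ is a unit vector, and put
$\psi=\Phi'(a)/\Phi'(u)\in L_1(\nu)$. For bounded Borel $g$, the identity
$\lambda_a(gu)=\lambda_a(P(gu))$ says that
\[
\int\psi g\,d\nu=\int\psi\,\EE_\nu(g\mid\Sigma)\,d\nu .
\]
So $\psi$ is $\Sigma$-measurable, and (\ref{eq:N}) holds for $E$. If there is no such
$y$, then $P_2=0$ and $E=S$ up to a null set. As the rank is at least two, $E$ splits into
two sets of positive measure in $\Sigma$, and the first case applies to both.

Conversely, let the data satisfy (\ref{eq:N}) and define $P$ by the formula. Let $f\in X$
be such that $f/u$ is bounded on $S$. Then $Pf\in X$. Suppose that $Pf\neq0$, and put
$a=Pf/\|Pf\|$. On $S$, approximate $a/u$ pointwise by simple $\Sigma$-measurable functions
$g_k$ with $|g_k|\leq(1-1/k)|a/u|$. By (\ref{eq:N}) and the oddness of $\Phi'$, the
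functions $\Phi'(g_ku)/\Phi'(u)$ are $\Sigma$-measurable, and hence so is
$\Phi'(a)/\Phi'(u)$. Therefore the integral of $\Phi'(a)(f-Pf)$ over $S$ is zero. Its
integral over $\Omega_2$ is zero by orthogonality, and elsewhere $a=0$. Thus
\[
\|Pf\|=\lambda_a(Pf)=\lambda_a(f)\leq\|f\|.
\]
Such functions $f$ are dense in $X$, so $P$ extends from them to a contractive projection
on $X$. The extension is given by the same formula, because $f\mapsto f/u$ is continuous
from $X$ to $L_1(\nu)$.
\end{proof}

For variable Lebesgue spaces condition (\ref{eq:N}) involves only the exponent.

\begin{corollary}\label{cor:nakano}
Let $p\colon\Omega\to(1,\infty)$ be a bounded Borel function, and give the real space
$L^{p(\cdot)}(\mu)$ the Luxemburg norm of $|t|^{p(\omega)}$ or of
$|t|^{p(\omega)}/p(\omega)$. An operator of rank at least two on this space is a
contractive projection if and only if it equals $P_2+T_{u,\Sigma}$, where $P_2$ is an
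orthogonal projection on $L_2(\{p=2\})$, the function $u$ vanishes on $\{p=2\}$, and the
restriction of $p$ to $\{u\neq0\}$ is $\Sigma$-measurable.
\end{corollary}

\begin{proof}
Condition (B) holds, and $\Phi'(tu)/\Phi'(u)=t^{p(\cdot)-1}$.
\end{proof}

In most Orlicz spaces the weight reduces to a sign.

\begin{corollary}\label{cor:orlicz}
Let $\Phi$ be independent of $\omega$. Assume that for no positive $c\neq1$ is the ratio
$\Phi(ct)/\Phi(t)$ constant for small $t>0$. Then an operator of rank at least four on $X$
is a contractive projection if and only if it has the form
\[
f\mapsto\epsilon\,\EE_\mu(\epsilon f\mid\Sigma),
\]
where $\epsilon$ is a Borel function with values in $\{-1,0,1\}$, and $\Sigma$ is a
$\sigma$-algebra of Borel subsets of $\{\epsilon\neq0\}$ on which $\mu$ is $\sigma$-finite.
Under \emph{(B)} the same is true in ranks two and three.
\end{corollary}

\begin{proof}
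These operators are contractive projections by Jensen's inequality. For the converse,
note that $\Omega_2=\emptyset$ and (A) holds, so Theorem~\ref{thm:main} gives
$P=T_{u,\Sigma}$. Let $I$ be the set of rationals in $(0,1/\|u\|)$, and consider the
continuous map
\[
(0,\infty)\to\RR^I,\qquad x\mapsto\big(\Phi'(tx)/\Phi'(x)\big)_{t\in I}.
\]
If $x$ and $cx$ have the same image, then $\Phi'(cs)/\Phi'(s)$ is constant for small
$s>0$. Hence so is $\Phi(cs)/\Phi(s)$, and $c=1$. The map is thus injective, and its
inverse is Borel because $(0,\infty)$ is $\sigma$-compact. So (\ref{eq:N}) shows that
$|u|$ is $\Sigma$-measurable. The density of $\nu$ is then $\Sigma$-measurable. It follows
that $\mu$ is $\sigma$-finite on $\Sigma$ and that $P$ has the stated form with
$\epsilon=\mathrm{sgn}\,u$.
\end{proof}

The corollary applies, for instance, to $e^{t^2}-1$, to $|t|^p+|t|^q$ with $1<p<q$, and to
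$|t|^p\log(1+|t|)$ with $p\geq1$. Condition (B) holds in the second example if $p\neq2$,
and in the third if $p>1$.

We finish by showing that the restriction on the rank is sharp. The construction rests on
Abel's theorem for a plane quartic, as in Lie's theory of translation surfaces (see
\cite{Li}). We verify directly what is needed.

\begin{proposition}\label{prop:sharp}
There is an Orlicz function $\Phi$ of class $C^2$, not quadratic near zero, such that
$L^\Phi[0,1]$ has a contractive projection of rank three that is not a weighted conditional
expectation.
\end{proposition}

\begin{proof}
Let $q(z)=A^2-z^2+z^4$ with $A$ large. Consider the vectors $s\in\RR^4$ with
$\sum_is_i=0$ and Euclidean norm $|s|\leq2$. Write
\[
\pi(z)=\prod_{i=1}^4(z-s_i)=z^4-\tfrac12|s|^2z^2-e_3z+e_4,
\]
and put $c_0=(A^2-e_4)^{1/2}$, $c_1=e_3/(2c_0)$ and $\ell(z)=c_0+c_1z$. Let $M$ be the set of
those $s$ for which $\frac12|s|^2=1+c_1^2$. Then $\pi=q-\ell^2$ for $s\in M$. For large $A$,
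we have $\ell>0$ on $[-2,2]$, and $M$ is a smooth radial graph over the two dimensional
sphere $|s|^2=2$. Also $M=-M$.

Let $x(z)=\int_0^zq(r)^{-1/2}\,dr$ and $x_i=x(s_i)$. We differentiate $\pi=q-\ell^2$ along
$M$ and evaluate at $z=s_i$. As $\ell(s_i)=q(s_i)^{1/2}$, this gives
\[
dx_i=\frac{ds_i}{\ell(s_i)}=\frac{2(dc_0+s_i\,dc_1)}{\pi'(s_i)}
\]
on the dense subset of $M$ where the $s_i$ are distinct. By Lagrange interpolation,
$\sum_is_i^k/\pi'(s_i)=0$ for $k=0,1,2$. Hence $\sum_idx_i=0$ and $\sum_is_i\,dx_i=0$ on $M$.

Define an even convex $C^2$ function $\Phi$ by $\Phi(0)=0$ and $\Phi'(x(z))=\gamma z$ for
$|z|\leq2$, and let $\Phi'$ be affine on each side of this range. Then
$\Phi''(x(z))=\gamma q(z)^{1/2}$ is not constant near zero. By the above, $\sum_ix_i$ and
$\sum_i\Phi(x_i)$ are constant on $M$. The first constant is zero, as $M=-M$. We choose
$\gamma>0$ so that the second equals $4$.

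Identify $\RR^4$ with the functions that are constant on the quarters of $[0,1]$, and let
$Y$ consist of those with mean zero. The map $s\mapsto(x_1,\ldots,x_4)$ is a continuous
injection of $M$ into the unit sphere of $Y$. By invariance of domain it is onto. So for
every unit vector $a\in Y$ we have $\Phi'(a)=\gamma s\in Y$. By Lemma~\ref{lem:first}, the
$L_2$-orthogonal projection onto $Y$ is contractive on $L^\Phi[0,1]$.

No two of the four coordinate functionals are proportional on $Y$. If $Y$ were the range of
some $T_{u,\Sigma}$, then $\Sigma$ would therefore contain all four quarters, and the rank
would be at least four.
\end{proof}

Condition (A) cannot be omitted either. Suppose that $\Phi(t)=t^2$ for $|t|\leq N$, where
$N\in\NN$. By Lemma~\ref{lem:first}, every subspace of the step functions on $N^2$ equal
subintervals of $[0,1]$ is then the range of a contractive projection.

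Our results leave two questions open. We have not classified the exceptional projections of
rank two and three that can occur when (A) holds but (B) fails. Nor does the proof cover
generating functions without the smoothness in our standing assumption, since it uses the
pointwise values of $\Phi''$.

\end{document}
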